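\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\udim}{\overline{\dim}}
\newcommand{\ldim}{\underline{\dim}}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}

\title[Dimensions of iterated sumsets]{Pl\"unnecke's inequalities and the dimensions of iterated sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a compact subset of the line and let $\ell A$ be its $\ell$-fold sumset. We determine all pairs of sequences that occur as the lower and upper box-counting dimensions of $A,2A,3A,\ldots$, and all pairs that occur as their Hausdorff and lower box-counting dimensions. We also determine all possible values of the nine dimensions of $A$, $2A$ and $3A$. This extends and corrects a theorem of Schmeling and Shmerkin.

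As a consequence, Pl\"unnecke's inequalities are the only restrictions on the growth exponents of the iterated sumsets of finite sets of integers.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

For a subset $A$ of an abelian group, write $\ell A=\{a_1+\cdots+a_\ell:a_i\in A\}$ and $0A=\{0\}$. When $A$ is finite, the growth of these sets is limited by Pl\"unnecke's inequalities \cite{Pl}, in the form
\begin{equation}\label{eq:finite}
|cA|^{h-j}\,|hA|^{j}\le |(c+j)A|^{h}\qquad (c\ge0,\ 1\le j\le h).
\end{equation}
For compact $A\subset\RR$ one can measure size by the Hausdorff dimension $\dim_H$, or by the lower and upper box dimensions $\ldim_B$ and $\udim_B$ (see \cite{Fa} for background). We call a triple of sequences $(\a,\b,\g)$ \emph{attainable} if some nonempty compact set $A\subset[0,1]$ satisfies
\begin{equation}\label{eq:dims}
\dim_H(\ell A)=\a_\ell,\qquad \ldim_B(\ell A)=\b_\ell,\qquad \udim_B(\ell A)=\g_\ell
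\end{equation}
for all $\ell\ge1$. Throughout, the zeroth term of such a sequence is $0$, and inequalities between sequences are termwise.

K\"orner \cite{Ko} and Schmeling and Shmerkin \cite{SS} showed that $\a$, taken alone, can be any nondecreasing sequence in $[0,1]$. Schmeling and Shmerkin also proved that $\b_\ell\le\ell\b_2-(\ell-1)\b_1$. Their main theorem prescribes all three sequences when $\b$ and $\g$ satisfy a strong form of concavity, and they point out the difficulty of finding the general relations. Later work gives conditions that force the dimensions to grow \cite{FHY}, and examples with still smaller summands \cite{GLW}. We are not aware of an earlier description of the possible sequences $\b$ or $\g$.

Let us say that a nonnegative sequence $f$ is a \emph{Pl\"unnecke sequence} if
\[
(h-j)f_c+jf_h\le hf_{c+j}\qquad(c\ge0,\ 1\le j\le h).
\]
Taking $j=h$ shows that such sequences are nondecreasing. They include all nondecreasing concave sequences, and also others, such as $5,6,8,8,8,\ldots$. Our main result settles the problem for the two box dimensions.

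\begin{theorem}\label{main}
Let $0\le\b\le\g\le1$. There is a compact set $A\subset[0,1]$ with $\ldim_B(\ell A)=\b_\ell$ and $\udim_B(\ell A)=\g_\ell$ for all $\ell\ge1$ if and only if
\begin{align}
(h-j)\b_c+j\b_h&\le h\b_{c+j},\label{eq:bb}\\
(h-j)\b_c+j\g_h&\le h\g_{c+j},\label{eq:bg}\\
(h-j)\g_c+j\b_h&\le h\g_{c+j}\label{eq:gb}
\end{align}
for all $c\ge0$ and $1\le j\le h$.

In that case $(\a,\b,\g)$ is attainable for every nondecreasing $\a$ with $0\le\a\le\b$ that either is a Pl\"unnecke sequence or satisfies $\sup_\ell\a_\ell\le\g_1$. The set can be chosen so that $\ell A$ contains an interval whenever $\a_\ell=1$.
\end{theorem}

Several other complete descriptions follow.

\begin{corollary}\label{cor:pairs}
Consider sequences with values in $[0,1]$.
\begin{enumerate}
\item[(a)] A pair $(\a,\b)$ is part of an attainable triple if and only if $\a$ is nondecreasing, $\a\le\b$, and $\b$ is a Pl\"unnecke sequence.
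\item[(b)] A sequence $\g$ is part of an attainable triple if and only if $\g_\ell$ is nondecreasing and $\g_\ell/\ell$ is nonincreasing.
\item[(c)] The triple $(f,f,f)$ is attainable if and only if $f$ is a Pl\"unnecke sequence.
\item[(d)] Let $\b\le\g$ satisfy \eqref{eq:bb}--\eqref{eq:gb}. Then $(\a,\b,\g)$ is attainable for every nondecreasing $\a\le\b$ if and only if $\sup_\ell\b_\ell\le\g_1$.
\end{enumerate}
\end{corollary}

Part (d) shows that the upper box dimensions restrict the Hausdorff dimensions. For up to three summands we find every such restriction.

\begin{theorem}\label{three}
Let $0\le\a_\ell\le\b_\ell\le\g_\ell\le1$ for $\ell=1,2,3$, with each of $\a,\b,\g$ nondecreasing. There is a compact set $A\subset[0,1]$ satisfying \eqref{eq:dims} for $\ell=1,2,3$ if and only if
\begin{gather}
\b_2\le2\b_1,\qquad 2\b_3\le3\b_2,\qquad 2\b_1+\b_3\le3\b_2,\label{eq:B}\\
\g_2\le2\g_1,\quad 2\g_3\le3\g_2,\quad 2\b_1+\g_3\le3\g_2,\quad 2\g_1+\b_3\le3\g_2,\label{eq:G}\\
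\a_2\le\a_1+\g_1,\qquad \a_3\le\a_2+\g_1,\qquad \a_3\le\a_1+\g_2,\label{eq:H1}\\
\a_3\le\tfrac12\a_2+\g_2,\label{eq:H2}\\
\a_3\le\a_2+2\g_2-2\a_1.\label{eq:H3}
\end{gather}
\end{theorem}

The last two conditions are not redundant. If $\b=\g=\frac18(5,6,8)$, then $\a=\frac18(3,3,8)$ violates only \eqref{eq:H2}, and $\a=\frac18(5,5,8)$ violates only \eqref{eq:H3}.

To compare these results with \cite[Theorem 1]{SS} (we refer to the arXiv version), put $e_k=\b_{k-1}+\b_1-\b_k$. The hypothesis made there is
\[
e_\ell\ge\sum_{k=2}^{\ell-1}(\ell-k)e_k\qquad(\ell\ge2),
\]
together with the same condition for $\g$. By induction it gives $e_k\ge0$, so $(\ell-k)e_k\le e_\ell\le1$ for all $\ell>k$. Hence $e_k=0$, so $\b_\ell=\ell\b_1$, and finally $\b=0$. The hypothesis therefore has nonzero solutions only when it is imposed for finitely many $\ell$, as in \cite[Examples 6--8]{SS}. In that form the statement needs a correction. It allows $\a_1=0$, $\b_1=\g_1=1/2$ and $\a_2=1$, contrary to the classical bound $\dim_H(A+A)\le\dim_HA+\udim_BA$. Theorem \ref{three} shows that \eqref{eq:H1} is exactly what must be added in \cite[Example 8]{SS}, because the concavity assumed there and \eqref{eq:H1} imply the other conditions. The result of \cite{SS} on Hausdorff dimension alone is unaffected, and is the case $\b\equiv1$ of Corollary \ref{cor:pairs}(a).

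Theorem \ref{main} also has a consequence for finite sets.

\begin{corollary}\label{cor:finite}
Let $f$ be a nonnegative sequence. There are finite sets $B_n\subset\ZZ$ with $|\ell B_n|=n^{f_\ell+o(1)}$ as $n\to\infty$, for every fixed $\ell$, if and only if $f$ is a Pl\"unnecke sequence.
\end{corollary}

Ruzsa's example of a cube together with long coordinate axes \cite{Ru} shows that individual Pl\"unnecke bounds are sharp. Differences and relative orders of the numbers $|\ell B|$ for several sets are prescribed in \cite{FKZ,Kr}, and the joint values for a single set are asked about in \cite[Section 5.5]{Ra}. Corollary \ref{cor:finite} describes these joint values on the logarithmic scale.

As in \cite{SS}, our sets are unions of components defined by forcing binary digits to vanish, in stages of rapidly growing length. The new ingredient is a way of sharing the free digits among the components that is optimal for all $\ell$ at once. Section \ref{sec:examples} contains the constructions. Section \ref{sec:plunnecke} proves that our conditions are necessary, using in particular a Pl\"unnecke inequality for Hausdorff dimension (Proposition \ref{prop:haus}).

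\section{Examples and proofs of the main results}\label{sec:examples}

\subsection{Basic facts}

Logarithms are to base $2$. For a bounded set $X\subset\RR$ let
\[
[X]_n=\{\lfloor2^nx\rfloor:x\in X\},\qquad N_n(X)=|[X]_n|.
\]
The box dimensions of $X$ are the lower and upper limits of $\frac1n\log N_n(X)$. The integer part of a sum of $\ell$ numbers exceeds the sum of their integer parts by one of $0,\ldots,\ell-1$. Therefore
\begin{equation}\label{eq:disc}
\ell^{-1}\le \frac{N_n(X_1+\cdots+X_\ell)}{|[X_1]_n+\cdots+[X_\ell]_n|}\le\ell .
\end{equation}

For $D\subset\NN=\{1,2,\ldots\}$, write $D(n)=|D\cap[1,n]|$ and
\[
K(D)=\Big\{\sum_{m\in D}x_m2^{-m}:x_m\in\{0,1\}\Big\},\qquad
C(D)=\bigcup_{m\ge1}K(D\cap[m,m^2]).
\]
Both sets are compact and contain $0$, and $C(D)$ is a countable subset of $K(D)$.

\begin{lemma}\label{lem:digits}
Let $D=D_1\cup\cdots\cup D_\ell\subset\NN$.
\begin{enumerate}
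\item[(a)] $K(D)\subset\sum_iK(D_i)$, and $\dim_HK(D)\ge\liminf_nD(n)/n$.
\item[(b)] $N_n\big(\sum_iC(D_i)\big)\ge2^{D(n)-\sqrt n}$.
\item[(c)] If $D\cap[1,n]$ is a union of $\rho$ disjoint intervals of integers, then $N_n\big(\sum_iK(D_i)\big)\le(\ell+1)^{\rho+1}2^{D(n)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the inclusion in (a), assign each element of $D$ to one $D_i$ containing it. Choosing the digits independently and uniformly defines a measure on $K(D)$ that gives mass at most $2^{1-D(n)}$ to each dyadic interval of length $2^{-n}$. The mass distribution principle \cite[Chapter 4]{Fa} completes (a).

In the same way, the sum in (b) contains $K(D\cap[\lceil\sqrt n\rceil,n])$. This set consists of at least $2^{D(n)-\sqrt n}$ multiples of $2^{-n}$.

A point of the sum in (c) has the form $\sum_{m\in D}x_m2^{-m}$ with $x_m\in\{0,\ldots,\ell\}$. An interval of integers $(a,b]$ contributes a multiple of $2^{-b}$ in $[0,\ell2^{-a})$, so it has at most $\ell2^{b-a}$ possible contributions. The terms with $m>n$ contribute a number in $[0,\ell2^{-n}]$. This proves (c).
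\end{proof}

\subsection{Designs}

A \emph{design} on a countable set $V$ is a family of events $(E_v)_{v\in V}$ in a probability space. We denote it by the function
\[
g(U)=\PP\Big(\bigcup_{v\in U}E_v\Big),\qquad U\subset V\text{ finite}.
\]
Each $v$ will label a component of $A$, and $g(U)$ will be the proportion of digits that are free in at least one component from $U$. The next proposition reduces all our constructions to the choice of designs.

\begin{prop}\label{prop:realize}
Let $\a,\b,\g$ be nondecreasing sequences in $[0,1]$. Let $V_0\subset V$ be countable sets, and for each $\ell$ let $G_\ell\subset V_0$ and $G'_\ell\subset V$ have at most $\ell$ elements. Suppose that a countable family of designs on $V$ has the following properties.
\begin{enumerate}
\item[(D1)] Every design satisfies $g(G_\ell)\ge\a_\ell$ and $g(G'_\ell)\ge\b_\ell$ for all $\ell$, and $g(U)\le\g_{|U|}$ for all finite $U\subset V$.
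\item[(D2)] Some design satisfies $g(U)\le\b_{|U|}$ for all finite $U\subset V$.
\item[(D3)] For each $\ell$, some design satisfies $g(G'_\ell)\ge\g_\ell$.
\item[(D4)] For each finite $U\subset V_0$, some design satisfies $g(U)\le\a_{|U|}$.
\end{enumerate}
Then $(\a,\b,\g)$ is attained by a set $A$ such that $\ell A$ contains an interval whenever $\a_\ell=1$.
\end{prop}

\begin{proof}
Enumerate $V$, and let $W_r$ consist of its first $r$ elements (all of $V$ if $r>|V|$). List the designs as $g_1,g_2,\ldots$, with each one repeated infinitely often. Choose integers $0=n_0<n_1<\cdots$ such that $4^r$ divides $n_r-n_{r-1}$ and
\[
n_r\ge r(n_{r-1}+4^{r+1}).
\]
We call the interval of integers $(n_{r-1},n_r]$ \emph{stage} $r$, and cut it into blocks of length $4^r$.

For $S\subset W_r$, let $p_S$ be the probability in the $r$-th design that $S$ is exactly the set of $v\in W_r$ for which $E_v$ occurs. Cut each block of stage $r$ into consecutive intervals $J_S$, $S\subset W_r$, with $\big||J_S|-4^rp_S\big|<1$. This can be done by rounding down the partial sums of the numbers $4^rp_S$. Note that $J_S$ is empty if $p_S=0$. Let $D_v$ be the union, over all blocks of all stages, of the intervals $J_S$ with $v\in S$, and put $D_U=\bigcup_{v\in U}D_v$.

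The number of elements of $D_U$ in a block of stage $r$ is within $2^r$ of $4^rg_r(U\cap W_r)$. Let $m_s(n)$ be the number of elements of stage $s$ in $[1,n]$. If $n$ lies in stage $r\ge2$, then $4^r\le n/(r-1)$, and so
\[
\sum_s2^{-s}m_s(n)+4^r=o(n).
\]
This quantity bounds the total rounding error up to $n$, including the last incomplete block. It also bounds the number of intervals $J_S$ that meet $[1,n]$. Thus, uniformly in $U$, the set $D_U\cap[1,n]$ is a union of $o(n)$ disjoint intervals, and
\begin{equation}\label{eq:average}
D_U(n)=\sum_sm_s(n)\,g_s(U\cap W_s)+o(n).
\end{equation}
Since $n_{r-1}\le n_r/r$, we also have, uniformly in $U$,
\begin{equation}\label{eq:endstage}
D_U(n_r)/n_r=g_r(U\cap W_r)+o(1).
\end{equation}

Now define
\[
A=\bigcup_{v\in V_0}K(D_v)\ \cup\ \bigcup_{v\in V}C(D_v).
\]
All the components contain $0$, and those with $v\notin W_r$ lie in $[0,2^{-n_r}]$. Hence $A$ is compact.

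If $n$ lies in stage $r$, then $A$ is covered by the sets $K(D_v)$, $v\in W_r$, together with $K(\{n+1,n+2,\ldots\})$. So $\ell A$ is covered by at most $(n+1)^\ell$ sums of the kind estimated in Lemma \ref{lem:digits}(c). On the other hand, $\ell A$ contains $\sum_{v\in U}C(D_v)$ whenever $|U|\le\ell$. Using Lemma \ref{lem:digits}(b) as well, we obtain for each fixed $\ell$
\[
\log N_n(\ell A)=\max_{|U|\le\ell}D_U(n)+o(n).
\]
By \eqref{eq:average} and (D1), all limit points of $\frac1n\log N_n(\ell A)$ lie in $[\b_\ell,\g_\ell]$; for the lower bound take $U=G'_\ell$. By \eqref{eq:endstage}, (D2) and (D3), both endpoints are limit points. This gives the box dimensions.

Next, $\ell A$ contains $K(D_{G_\ell})$, which has Hausdorff dimension at least $\a_\ell$ by Lemma \ref{lem:digits}(a), \eqref{eq:average} and (D1). Conversely, the sets $C(D_v)$ are countable, so $\ell A$ is a countable union of translates of sums of at most $\ell$ sets $K(D_v)$ with $v\in V_0$. Let $U$ be the set of indices in one such sum. By Lemma \ref{lem:digits}(c), \eqref{eq:endstage} and (D4), this sum has lower box dimension at most $\a_{|U|}\le\a_\ell$. Hence $\dim_H(\ell A)=\a_\ell$.

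Finally, suppose $\a_\ell=1$. Once $G_\ell\subset W_r$, we have $p_S=0$ for every $S$ disjoint from $G_\ell$. Thus $D_{G_\ell}$ contains all large integers, and $K(D_{G_\ell})$ contains an interval.
\end{proof}

Most of our designs have the following form. Partition $V$ into finite groups and give each group a \emph{height} in $[0,1]$. Let $t$ be uniform on $[0,1)$, and for each group $G$ let the \emph{selector} $\xi_G$ be uniform on $G$, all these variables being independent. If $v$ belongs to a group $G$ of height $a$, put
\[
E_v=\{t<a,\ \xi_G=v\}.
\]
We call this a \emph{nested design}. The events of $G$ partition $\{t<a\}$, so $g(G)=a$. Lowering a height can only decrease $g$. The \emph{type} of $G$ is the pair $(|G|,a)$.

\begin{lemma}\label{lem:nested}
Let $f$ be nondecreasing with $f_0=0$. Suppose that in a nested design
\begin{equation}\label{eq:types}
(h-j)a+jb\le hf_{c+j}\qquad(1\le j\le h)
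\end{equation}
whenever $(h,b)$ is the type of a group and $(c,a)$ is either $(0,0)$ or the type of another group. Then $g(U)\le f_{|U|}$ for all finite $U$.
\end{lemma}

\begin{proof}
Let the $i$-th group have type $(h_i,a_i)$ and contain $x_i$ elements of $U$. Then
\[
g(U)=\int_0^1\Big(1-\prod_{i:\,a_i>t}\big(1-x_i/h_i\big)\Big)\,dt.
\]
Call the group \emph{full} if $x_i=h_i$, and \emph{partial} if $0<x_i<h_i$. We use the pipage rounding argument of Ageev and Sviridenko \cite{AS}. If groups $i\ne k$ are both partial, replace $(x_i,x_k)$ by $(x_i+s,x_k-s)$. Each product above is concave in $s$, so the integral is convex in $s$. Hence it does not decrease when we move to a suitable end of the permitted range of $s$. The ends are integers, and at each of them there are fewer partial groups. Since $|U|$ is unchanged, we may assume that at most one group is partial.

Let $(c,a)$ be the type of a highest full group, or $(0,0)$ if no group is full. Suppose there is a partial group, of type $(h,b)$ with $b>a$, containing $j$ elements of $U$. Then
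\[
g(U)=a+\tfrac jh(b-a)\le f_{c+j}\le f_{|U|}.
\]
Otherwise $g(U)=a\le f_c\le f_{|U|}$. Here $a\le f_c$ is trivial if $c=0$, and is an instance of \eqref{eq:types} with first pair $(0,0)$ if $c>0$.
\end{proof}

\subsection{Examples for box-counting dimensions}

Note that \eqref{eq:bb} and \eqref{eq:bg} with $j=h$ make $\b$ and $\g$ nondecreasing. The first example already realizes every admissible pair of box dimension sequences, since one may take $\a=0$ or $\a=\b$.

\begin{example}\label{ex:box}
Let $0\le\a\le\b\le\g\le1$ satisfy \eqref{eq:bb}--\eqref{eq:gb}, and let $\a$ be a Pl\"unnecke sequence. Then $(\a,\b,\g)$ is attainable.
\end{example}

\begin{proof}[Construction]
Take pairwise disjoint sets $G_h,G'_h$ of size $h$, for $h\ge1$. Let $V_0=\bigcup_hG_h$ and $V=V_0\cup\bigcup_hG'_h$. Let $g^0$ be the nested design in which $G_h$ has height $\a_h$ and $G'_h$ has height $\b_h$. For $\ell\ge1$, obtain $g^\ell$ from $g^0$ by raising the height of the single group $G'_\ell$ to $\g_\ell$. The lower bounds in (D1) and (D3) are clear.

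For the upper bounds we may first raise each height $\a_h$ to $\b_h$. Then \eqref{eq:bb} and Lemma \ref{lem:nested} give $g^0(U)\le\b_{|U|}$, which is (D2). For $g^\ell$ we apply the lemma with $f=\g$. At most one of the two groups in \eqref{eq:types} is $G'_\ell$. If it is the group of type $(h,b)$, the required inequality is \eqref{eq:bg}. If it is the group of type $(c,a)$, the inequality is \eqref{eq:gb}. In the remaining case it follows from \eqref{eq:bb} and $\b\le\g$. This proves (D1).

So far we have used nothing about $\a$ except $0\le\a\le\b$. Since $\a$ is a Pl\"unnecke sequence, the lemma applied to the restriction of $g^0$ to $V_0$ gives (D4). Proposition \ref{prop:realize} now applies.
\end{proof}

\subsection{Examples for Hausdorff and box-counting dimensions}

For other sequences $\a$ we keep the designs $g^0,g^1,\ldots$, and add one design for each $U$ in (D4).

\begin{example}\label{ex:free}
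Let $0\le\a\le\b\le\g\le1$ satisfy \eqref{eq:bb}--\eqref{eq:gb}, and let $\a$ be nondecreasing with $\sup_\ell\a_\ell\le\g_1$. Then $(\a,\b,\g)$ is attainable.
\end{example}

\begin{proof}[Construction]
Fix a finite $U\subset V_0$ and put $k=|U|$. Choose $v_h\in G_h$ for every $h$, with $v_h\notin U$ when $h>k$. Consider the nested design in which each $G'_h$ is a group of height $\b_h$, each $\{v_h\}$ is a group of height $\a_h$, and the other elements of $V_0$ are singleton groups of height $0$. Then $g(G_h)=\a_h$, $g(G'_h)=\b_h$ and $g(U)\le\a_k$.

It remains to check \eqref{eq:types} with $f=\g$. All singleton groups have height at most $\g_1$. If the group of type $(h,b)$ is a singleton, the inequality reads $b\le\g_{c+1}$, which is true. Otherwise that group is $G'_h$. The inequality then follows from \eqref{eq:gb} if the other group is a singleton, and from \eqref{eq:bb} in the remaining cases. So (D1)--(D4) hold.
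\end{proof}

In the last example the free digits have to be shared unevenly within a group.

\begin{example}\label{ex:three}
Let nine numbers as in Theorem \ref{three} satisfy \eqref{eq:B}--\eqref{eq:H3}, and put $(\a_\ell,\b_\ell,\g_\ell)=(\a_3,\b_3,\g_3)$ for $\ell>3$. Then $(\a,\b,\g)$ is attainable.
\end{example}

\begin{proof}[Construction]
We first verify \eqref{eq:bb}--\eqref{eq:gb}. After division by $h$, each left side is a convex combination of two terms. If $c+j\ge\min(h,3)$, both terms are bounded by the right side. If $h>3>c+j$, the combination lies between the term of index $c$ and the combination for $h=3$. This leaves
\[
(c,j,h)=(0,1,2),\ (0,1,3),\ (0,2,3),\ (1,1,3),
\]
and these cases follow from \eqref{eq:B} and \eqref{eq:G}.

Keep only the six groups $G_h,G'_h$ with $h\le3$ from Example \ref{ex:box}, and set $G_\ell=G_3$ and $G'_\ell=G'_3$ for $\ell>3$. The restrictions of $g^0,\ldots,g^3$ satisfy (D1)--(D3). Moreover, $g^0(U)\le\a_{|U|}$ for $U\subset V_0$ if $|U|\ge3$, if $U\subset G_1$, or if $U$ is a pair in $G_1\cup G_2$.

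For each remaining $U$ we alter the events of one or two of the groups $G_h$ in $g^0$. The altered events will lie in $\{t<\a_3\}$, will be defined without using the selectors of unaltered groups, and will preserve $g(G_h)=\a_h$. Since all events lie in $\{t<\b_3\}$, the upper bound in (D1) needs checking only for single events and pairs.

Call an altered event $E$ \emph{tame} if $\PP(E)\le\g_1$ and, for each $b\in\{\b_1,\b_2\}$,
\begin{equation}\label{eq:tame}
\PP(E\cup\{t<b\})\le\g_2\qquad\text{or}\qquad\PP(E\cap\{t\ge b\})\le(\b_3-b)/3.
\end{equation}
We claim that a tame $E$ satisfies $\PP(E\cup E_w)\le\g_2$ for every unaltered $E_w$. If the group of $w$ has size $h$, independence gives
\[
\PP(E\cup E_w)\le(1-\tfrac1h)\g_1+\tfrac1h\,\PP(E\cup\{t<\b_h\}).
\]
For $h=3$ this is at most $(2\g_1+\b_3)/3\le\g_2$. For $h\le2$, the first alternative in \eqref{eq:tame} gives the claim at once. The second gives the bound $(2\b_1+\b_3)/3\le\b_2$ when $h=1$, and the bound
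\[
\frac{\g_1}2+\frac{2\b_2+\b_3}6=\frac{(2\g_1+\b_3)+\g_1+2\b_2}6\le\g_2
\]
when $h=2$. This proves the claim. Thus it suffices that the altered events be tame, that the union of any two of them have probability at most $\g_2$, and that $g(U)\le\a_{|U|}$.

\smallskip
\emph{Case 1: $U=\{v\}\subset G_2$.} Give $v$ the event $\{t<\a_1\}$, and give the other element of $G_2$ the event $\{\a_1\le t<\a_2\}$. Both have probability at most $\g_1$, by \eqref{eq:H1}. Both lie in $\{t<\b_2\}$, so they are tame and their union has probability at most $\g_2$.

\smallskip
\emph{Case 2: $U$ meets $G_3$ and $|U|\le2$.} Put $T=U\cap G_3$, $R=G_3\setminus T$ and
\[
\tau=\min\big(\a_{|U|}/|U|,\ \a_3/3\big),\qquad a=\a_3-3\tau.
\]
With a new independent variable $\xi'$, uniform on $R$, define for $w\in G_3$
\[
E_w=\{a\le t<\a_3,\ \xi_{G_3}=w\}\cup\{t<a,\ \xi'=w\}.
\]
These events partition $\{t<\a_3\}$. Their probabilities are $\tau$ for $w\in T$, and $(\a_3-|T|\tau)/|R|\ge\tau$ for $w\in R$.

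We have $\a_3-\tau\le\g_2$. Indeed, this follows from \eqref{eq:H1}, \eqref{eq:H2} or \eqref{eq:G}, according as $\tau$ equals $\a_1$, $\a_2/2$ or $\a_3/3$. So the union of any two of the three events has probability at most $\g_2$. Each single event has probability at most $\g_1$. If $|T|=1$, this holds because $(\a_3-\tau)/2\le\g_2/2\le\g_1$. If $|T|=2$, it holds because $\a_3-2\tau$ is either $\a_3-\a_2$ or $\a_3/3$.

The second alternative in \eqref{eq:tame} holds for $E_w$ if $w\in T$ or $b\ge a$. If $w\in R$ and $b<a$, then $E_w\cup\{t<b\}$ is contained in
\[
F=\bigcup_{w'\in R}E_{w'},
\]
and $\PP(F)\le\a_3-\tau\le\g_2$. Hence all three events are tame.

If $U\subset G_3$, then $g(U)=|U|\tau\le\a_{|U|}$. If $U$ meets $G_2$, then $g(U)\le\a_2/2+\tau\le\a_2$. If $U$ meets $G_1$, then $g(U)\le\a_1+\tau$, which suffices except in the following case.

\smallskip
\emph{Case 3: $U=\{u,v\}$ with $u\in G_1$, $v\in G_3$ and $\a_1+\tau>\a_2$.} Alter $G_3$ as in Case 2, so that $\PP(E_v)=\tau$ and $\PP(F)=\a_3-\tau$. By continuity there are $p,q\in[0,\a_3]$ with
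\[
\PP(F\cap\{t<p\})=\a_2-\tau,\qquad\PP(E_v\cap\{t<q\})=\a_1+\tau-\a_2.
\]
Let $E_u$ be the union of these two events. Then $\PP(E_u)=\a_1$ and $g(U)=\PP(E_u\cup E_v)=\a_2$. By symmetry, each $E_w$ with $w\in R$ contains half of the mass of $F\cap\{t\ge p\}$. Therefore, by \eqref{eq:H3},
\[
\PP(E_u\cup E_w)=\a_1+\tfrac12(\a_3-\a_2)\le\g_2.
\]
Finally, $E_u$ is tame. If $b\ge p$, then $E_u\cap\{t\ge b\}\subset E_v$, which gives the second alternative in \eqref{eq:tame}. If $b<p$, then $E_u\cup\{t<b\}\subset E_u\cup E_v$, which gives the first.

Thus (D4) holds, and Proposition \ref{prop:realize} applies.
\end{proof}

\subsection{Proofs of the main results}

We use Propositions \ref{prop:box} and \ref{prop:haus} from the next section, whose proofs do not depend on the constructions.

\begin{proof}[Proof of Theorem \ref{main}]
Necessity is Proposition \ref{prop:box}. The other assertions are Examples \ref{ex:box} and \ref{ex:free}, with the intervals supplied by Proposition \ref{prop:realize}.
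\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Sufficiency is Example \ref{ex:three}. Conditions \eqref{eq:B} and \eqref{eq:G} are instances of \eqref{eq:bb}--\eqref{eq:gb}. Proposition \ref{prop:haus}(a), with $X=cA$, $W=kA$ and $B=A$, gives
\begin{equation}\label{eq:alpha}
\a_{k+h}\le\a_{c+k}+\tfrac hj(\g_{c+j}-\a_c)\qquad(c,k\ge0,\ 1\le j\le h).
\end{equation}
Taking $c=0$ and $j=h$ yields \eqref{eq:H1}. Taking $c=k=j=1$ and $h=2$ yields \eqref{eq:H3}. Condition \eqref{eq:H2} is Proposition \ref{prop:haus}(b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pairs}]
The conditions in (a) and (c) are necessary by \eqref{eq:bb} and the basic properties of dimension. Those in (b) are the cases $j=h$ and $c=0$ of \eqref{eq:bg}. For sufficiency, apply Theorem \ref{main} with $\g_\ell=1$ for all $\ell\ge1$ in (a), with $\a=\b=0$ in (b), and with $\a=\b=\g=f$ in (c).

Sufficiency in (d) is part of Theorem \ref{main}. For necessity, fix $h\ge2$, and take $\a_\ell=0$ for $\ell<h$ and $\a_\ell=\b_\ell$ for $\ell\ge h$. By \eqref{eq:alpha}, $\b_h=\a_h\le\a_{h-1}+\g_1=\g_1$.
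\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
Necessity follows from \eqref{eq:finite}. Suppose $f$ is a Pl\"unnecke sequence bounded by $M>0$, and let $A$ attain $(f/M,f/M,f/M)$. By \eqref{eq:disc}, the sets $B_n=[A]_{\lceil M\log n\rceil}$ have the required property.

The minimum of two Pl\"unnecke sequences is again one, as is seen by using the inequality for whichever is smaller at $c+j$. So for unbounded $f$ the preceding argument applies to $\min(f,M)$ for $M=1,2,\ldots$. Letting $M$ tend to infinity slowly enough with $n$ completes the proof.
\end{proof}

\begin{remark}
We do not describe all attainable triples for four or more summands. Theorem \ref{main} decides the question when $\a$ is a Pl\"unnecke sequence or is bounded by $\g_1$. In general, Proposition \ref{prop:realize} gives a sufficient condition and \eqref{eq:alpha} gives necessary ones. We do not know whether every attainable triple arises from Proposition \ref{prop:realize}.
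\end{remark}

\section{Pl\"unnecke estimates for box-counting and Hausdorff dimensions}\label{sec:plunnecke}

We need two known results about nonempty finite sets $X,B\subset\ZZ$. The first is Pl\"unnecke's theorem (\cite{Pl}; see \cite[Theorem 4.1]{GMR}). It states that if $1\le j\le h$, then there is a nonempty $Y\subset X$ with
\begin{equation}\label{eq:pl}
|Y+hB|\le\left(\frac{|X+jB|}{|X|}\right)^{h/j}|Y|.
\end{equation}
(For $j=h$ take $Y=X$.) Since $|hB|\le|Y+hB|$ and $|Y|\le|X|$, the choice $X=cB$ gives \eqref{eq:finite}. The second is a special case of a theorem of Gyarmati, Matolcsi and Ruzsa \cite[Theorem 1.5]{GMR}:
\begin{equation}\label{eq:gmr}
|S+B|^2\le|S|\,|2B|^2\qquad\text{for every }S\subset2B.
\end{equation}

The box dimension estimates follow by discretization, as in \cite[Proposition 10]{SS}, which contains the case $c=j=1$ of \eqref{eq:bb}.

\begin{prop}\label{prop:box}
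For every nonempty bounded $A\subset\RR$, the sequences $\b_\ell=\ldim_B(\ell A)$ and $\g_\ell=\udim_B(\ell A)$ satisfy \eqref{eq:bb}--\eqref{eq:gb}.
\end{prop}

\begin{proof}
Put $F_\ell(n)=\frac1n\log|\ell[A]_n|$. By \eqref{eq:disc}, its lower and upper limits are $\b_\ell$ and $\g_\ell$. By \eqref{eq:finite},
\[
(h-j)F_c(n)+jF_h(n)\le hF_{c+j}(n).
\]
Taking lower limits gives \eqref{eq:bb}. Passing to a subsequence along which $F_h(n)\to\g_h$ gives \eqref{eq:bg}, and one along which $F_c(n)\to\g_c$ gives \eqref{eq:gb}.
\end{proof}

An efficient cover for Hausdorff dimension may use many scales, and each scale may see only a small part of the sumset. We therefore need a version of \eqref{eq:pl} for partial sumsets. Its proof combines the usual iteration of Pl\"unnecke's theorem (see \cite[Section 4]{GMR}) with a covering argument in the spirit of Green and Ruzsa \cite{GR}.

\begin{lemma}\label{lem:partial}
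Let $X,B,W,Z\subset\ZZ$ be finite, with $X$ and $B$ nonempty, and let $1\le j\le h$. Let $\nu$ be a probability measure on $X$ whose atoms have mass at most $\eta$. If $\nu(Z-w)\ge\delta>0$ for every $w\in W$, then
\[
|W+hB|\le\frac{2M}\delta|Z|,\qquad\text{where }M=\left(\frac{2\eta|X+jB|}\delta\right)^{h/j}.
\]
\end{lemma}

\begin{proof}
Choose a maximal $Z'\subset Z$, possibly empty, such that $|Z'+hB|\le M|Z'|$. We claim that $\nu(Z'-w)\ge\delta/2$ for all $w\in W$. If this fails for some $w$, then $X'=X\cap((Z\setminus Z')-w)$ has measure greater than $\delta/2$, so $|X'|\ge\delta/(2\eta)$. By \eqref{eq:pl}, some nonempty $Y\subset X'$ satisfies $|Y+hB|\le M|Y|$. Adding $Y+w$ to $Z'$ then contradicts maximality.

It follows that $\nu((Z'+hB)-y)\ge\delta/2$ for each $y\in W+hB$. Since $\sum_{y\in\ZZ}\nu(S-y)=|S|$ for every finite set $S$, we conclude that
\[
\tfrac\delta2\,|W+hB|\le|Z'+hB|\le M|Z|.\qedhere
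\]
\end{proof}

\begin{prop}\label{prop:haus}
Let $X,W,B\subset\RR$ be nonempty compact sets and let $1\le j\le h$. Then
\begin{enumerate}
\item[(a)] $\dim_H(W+hB)\le\dim_H(X+W)+\frac hj\big(\udim_B(X+jB)-\dim_HX\big)$;
\item[(b)] $\dim_H(3B)\le\frac12\dim_H(2B)+\udim_B(2B)$.
\end{enumerate}
\end{prop}

\begin{proof}
We use two standard facts. First, if $s>\dim_HY$, there are sets $Z_n\subset\ZZ$ with $|Z_n|\le2^{sn}$ such that each $y\in Y$ satisfies $\lfloor2^ny\rfloor\in Z_n$ for infinitely many $n$. To get them, take dyadic covers of $Y$ with $\sum|I|^s\le2^{-i}$ for $i=1,2,\ldots$, and sort all their intervals by length. Conversely, if each point of $Y$ lies in infinitely many sets $Y_n$, where $N_n(Y_n)\le2^{(\sigma+o(1))n}$, then $\dim_HY\le\sigma$.

(a) Fix $s>\dim_H(X+W)$ and $u>\udim_B(X+jB)$, and take sets $Z_n$ as above for $X+W$. Fix $0<a<\dim_HX$, or $a=0$ if $\dim_HX=0$. By Frostman's lemma, $X$ carries a probability measure $\mu$ with $\mu(I)\le C|I|^a$ for all intervals $I$. Put
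\[
W_n=\big\{w\in W:\ \mu\{x:\lfloor2^n(x+w)\rfloor\in Z_n\}\ge n^{-2}\big\}.
\]
For fixed $w$, every $x\in X$ lies in infinitely many of the sets being measured, so their measures have infinite sum. Hence $w\in W_n$ for infinitely many $n$. Thus each point of $W+hB$ lies in infinitely many of the sets $W_n+hB$.

Apply Lemma \ref{lem:partial} to $[X]_n$, $[B]_n$, $[W_n]_n$ and $Z_n+\{-1,0\}$. Here $\nu$ is the image of $\mu$ under $x\mapsto\lfloor2^nx\rfloor$, $\eta=C2^{-an}$ and $\delta=n^{-2}$. Together with \eqref{eq:disc}, this gives
\[
\tfrac1n\log N_n(W_n+hB)\le s+\tfrac hj(u-a)+o(1).
\]
So $\dim_H(W+hB)\le s+\frac hj(u-a)$. Letting $s$, $u$ and $a$ tend to the corresponding dimensions proves (a).

(b) Fix $s>\dim_H(2B)$, take sets $Z_n$ for $2B$, and put
\[
S_n=(Z_n+\{-1,0\})\cap([B]_n+[B]_n).
\]
If $y=b_1+b_2+b_3$ with $b_i\in B$, then $\lfloor2^nb_1\rfloor+\lfloor2^nb_2\rfloor\in S_n$ for infinitely many $n$. For these $n$ we have $\lfloor2^ny\rfloor\in S_n+[B]_n+\{0,1,2\}$. By \eqref{eq:gmr} and \eqref{eq:disc}, this last set has at most $C'2^{sn/2}N_n(2B)$ elements, where $C'$ is an absolute constant. Hence $\dim_H(3B)\le s/2+\udim_B(2B)$, and (b) follows.
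\end{proof}

\end{document}
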